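\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Viterbo's conjecture for hardening and softening potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Viterbo's conjecture, symplectic capacity, classical Hamiltonian, apsidal angle.}

\begin{abstract}
We prove Viterbo's volume--capacity inequality, with the sharp constant and in every dimension, for the sublevel sets of Hamiltonians $\frac12|p|^2+V(q)$ whose potential is even, convex, and either hardening or softening. The isotropic harmonic oscillator is the only equality case. This covers all even convex quartic potentials and the even convex homogeneous potentials of every degree; the case of degree two was known. We also prove the inequality for even convex potentials with homothetic level sets.
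\end{abstract}

\maketitle

\section{Introduction}

For a convex body $X\subset\mathbb R^{2n}$, let $c(X)$ be its Ekeland--Hofer--Zehnder capacity, that is, the least action of a closed characteristic on $\partial X$. Viterbo~\cite{viterbo} conjectured that
\begin{equation}
\label{eq:viterbo}
\vol(X)\ge\frac{c(X)^n}{n!}.
\end{equation}
Haim-Kislev and Ostrover~\cite{hko} found a counterexample and asked whether~(\ref{eq:viterbo}) survives for centrally symmetric bodies. That question is open.

The inequality is known up to an exponential factor~\cite{amo}. It holds exactly for bodies smoothly close to a ball~\cite{ab}, for bodies invariant under the Hopf circle action (see~\cite{ghr}), and for bodies in $\mathbb R^4$ invariant under the quaternion group~\cite{ct}. For Lagrangian products of two centrally symmetric bodies it is equivalent to the symmetric Mahler conjecture~\cite{ako}, a proof of which is given in the preprint~\cite{openai}.

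We are concerned with the bodies that come from classical mechanics:
\begin{equation}
\label{eq:classical}
X=\left\{(q,p)\in\mathbb R^n\times\mathbb R^n:\ \tfrac12|p|^2+V(q)\le E\right\}.
\end{equation}
Here $V:\mathbb R^n\to\mathbb R$ is even and convex, $V(0)=0$, $E>0$, and the set $\{V\le E\}$ is bounded. Any positive definite mass matrix is brought to this form by a linear symplectic map. The study of~(\ref{eq:viterbo}) for mechanical Hamiltonians was started by Karasev and Sharipova~\cite{ks}, who proved it when $V$ is even and homogeneous of degree two. In that case $X$ contains a linear symplectic image of the ball of capacity $c(X)$. For anharmonic potentials such a linear ball need not exist.

Anharmonic springs are traditionally called hard or soft, according to whether their stiffness grows or decays with the amplitude. In the same spirit, we call $V$ \emph{hardening} if the function
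$$
s\mapsto V(\sqrt s\,q),\qquad s\ge0,
$$
is convex for every $q$, and \emph{softening} if it is concave for every $q$. The potentials of~\cite{ks} just mentioned are exactly those that have both properties. In Section~\ref{sec:hardsoft}, we prove that either property alone implies
$$
\vol(X)\ge\frac{c(X)^n}{n!}
$$
in every dimension and at every energy. For $n\ge2$, equality holds only when $V$ is a multiple of $|q|^2$ on $\{V\le E\}$.

Both classes are closed under sums and linear substitutions, and no integrability is assumed. Every even convex polynomial of degree four is hardening; an example is the potential of the Fermi--Pasta--Ulam $\beta$-chain with fixed ends and $\beta>0$. The sums $\sum_j(\cosh\langle a_j,q\rangle-1)$ are hardening too. The sums $\sum_j\log\cosh\langle a_j,q\rangle$ are softening. A convex potential that is homogeneous of degree $\alpha$ is softening for $1\le\alpha\le2$ and hardening for $\alpha\ge2$.

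In Section~\ref{sec:homothetic}, we drop all conditions on the stiffness and assume instead that the level sets of $V$ are homothetic. More generally, we prove~(\ref{eq:viterbo}) for
$$
X=\{(q,p):\ (\|q\|,|p|)\in\Omega\},
$$
where $\|\cdot\|$ is any norm and $\Omega\subset\mathbb R^2$ is any convex body symmetric in both coordinate axes. All these inequalities persist after adding a constant magnetic field (Remark~\ref{rem:magnetic}).

The proofs follow one scheme. Every centrally symmetric closed curve in the $q$-space gives an upper bound for $c(X)$ that depends only on the behavior of $V$ along the rays through that curve (Section~\ref{sec:curves}). The volume of $X$ is an average over rays as well (Section~\ref{sec:profiles}). To compare the two, we use segments for hardening potentials, circles for softening ones, and the orbits of a central force problem in the homothetic case.

We do not obtain the sharp inequality for an arbitrary even convex potential. In that generality our argument loses a factor of order $\sqrt n$ in the volume (Remark~\ref{rem:general}).

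\section{Closed curves and the capacity}
\label{sec:curves}

Single bars denote the Euclidean norm, and $\omega_n$ is the volume of the unit ball in $\mathbb R^n$. Integrals over the unit sphere $S^{n-1}$ are taken with respect to the uniform probability measure. The support function of a convex body $X$ is denoted by $h_X$. For $n=1$ the capacity is the area, so we assume $n\ge2$ from now on.

The capacity is monotone under inclusion and homogeneous of degree two, and hence continuous in the Hausdorff metric. The only other property we need is Clarke's dual action principle~\cite{clarke}. For a closed Lipschitz curve $z=(U,G)$ in $\mathbb R^n\times\mathbb R^n$, put
$$
\mathcal A(z)=\left|\oint\langle\dot U,G\rangle\,dt\right|,\qquad \ell_X(z)=\oint h_X(\dot U,\dot G)\,dt.
$$

\begin{theorem}
\label{thm:clarke}
For any convex body $X\subset\mathbb R^{2n}$ with $X=-X$,
$$
c(X)=\inf_{z}\frac{\ell_X(z)^2}{4\mathcal A(z)},
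$$
where $z$ ranges over the closed Lipschitz curves with $\mathcal A(z)>0$.
\end{theorem}

\begin{remark}
The usual statement (see~\cite[Section~2]{ao}) is that $c(X)$ is the minimum of $\frac\pi2\int_0^{2\pi}h_X(\dot z)^2dt$ over the $2\pi$-periodic curves of action one. One passes to the form above by the Cauchy--Schwarz inequality and by parametrizing $z$ so that $h_X(\dot z)$ is constant. Non-smooth bodies are covered by continuity.
\end{remark}

It is convenient to work in a class slightly larger than~(\ref{eq:classical}). Let $D=-D\subset\mathbb R^n$ be a convex body, and let $\varphi:D\to[0,\infty)$ be even, concave and upper semicontinuous, with $\varphi(0)>0$. Then
$$
X_\varphi=\{(q,p):\ q\in D,\ |p|\le\varphi(q)\}
$$
is a centrally symmetric convex body. The body~(\ref{eq:classical}) corresponds to $D=\{V\le E\}$ and $\varphi=\sqrt{2(E-V)}$.

\begin{definition}
\label{def:profile}
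A \emph{profile} is a continuous, concave, non-increasing function $f:[0,R]\to[0,\infty)$ with $R>0$ and $f(0)>0$. Inside integrals we extend it by zero to $r>R$. It determines the planar convex body
$$
\Omega_f=\{(r,y):\ |r|\le R,\ |y|\le f(|r|)\},
$$
whose support function we denote by $h_f$. Thus, for $k,\beta\ge0$,
$$
h_f(k,\beta)=\max_{0\le r\le R}\big(kr+\beta f(r)\big).
$$
The profile of $X_\varphi$ in a direction $\theta\in S^{n-1}$ is $f_\theta(r)=\varphi(r\theta)$.
\end{definition}

A \emph{symmetric curve} is a Lipschitz map $G:\mathbb R\to\mathbb R^n$ such that $G(t+\tau)=-G(t)$ for some $\tau>0$. We write $G(t)=|G(t)|\theta(t)$, where $\theta(t)$ is a measurable unit vector with $\theta(t+\tau)=-\theta(t)$. Integrals along $G$ are taken over $[0,2\tau]$.

\begin{lemma}
\label{lem:test}
Let $G$ be a symmetric curve, and let $k\ge0$ be a bounded measurable $\tau$-periodic function. Then
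$$
4c(X_\varphi)\oint k\,|G|\,dt\le\left(\oint h_{f_{\theta(t)}}\big(k(t),|\dot G(t)|\big)\,dt\right)^2.
$$
\end{lemma}

\begin{proof}
Consider the symmetric convex body
$$
Y=\{(q,y)\in\mathbb R^n\times\mathbb R:\ q\in D,\ |y|\le\varphi(q)\}.
$$
We have $h_{X_\varphi}(u,v)=h_Y(u,|v|)$. The section of $Y$ by the plane $\{(r\theta,y)\}$ is $\Omega_{f_\theta}$. By the Hahn--Banach theorem, the functional $(r\theta,y)\mapsto kr+\beta y$ extends to $\mathbb R^n\times\mathbb R$ so that its maximum over $Y$ equals its maximum over the section. In other words, there is $u\in\mathbb R^n$ with
\begin{equation}
\label{eq:extension}
\langle u,\theta\rangle=k,\qquad h_Y(u,\beta)=h_{f_\theta}(k,\beta).
\end{equation}
The set of such $u$ is compact and convex, and it has closed graph in $(\theta,k,\beta)$. Hence its shortest element is a Borel function of these data.

For $t\in[0,\tau)$, let $u(t)$ be this element for the data $(\theta(t),k(t),|\dot G(t)|)$. Extend it by $u(t+\tau)=-u(t)$. Since $\varphi$ is even, (\ref{eq:extension}) holds for almost all $t$, and it shows that $u$ is bounded. Moreover, $\oint u\,dt=0$, so $U(t)=\int_0^tu$ is a closed Lipschitz curve. For $z=(U,G)$ we get
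$$
\mathcal A(z)=\oint k\,|G|\,dt,\qquad \ell_{X_\varphi}(z)=\oint h_{f_{\theta(t)}}\big(k(t),|\dot G(t)|\big)\,dt,
$$
and it remains to apply Theorem~\ref{thm:clarke}.
\end{proof}

\begin{remark}
Central symmetry is what makes the curve $U$ close up. Karasev~\cite{karasev} used this device to show that linear symplectic reduction does not decrease the capacity of a symmetric convex body. Lemma~\ref{lem:segment} below is a special case of his result.
\end{remark}

\begin{remark}
\label{rem:magnetic}
Let $B$ be any $n\times n$ matrix, and let $X^B=\{(q,p+Bq):(q,p)\in X_\varphi\}$. For the body~(\ref{eq:classical}), this is the sublevel set of the magnetic Hamiltonian $\frac12|p-Bq|^2+V(q)$. Clearly $\vol(X^B)=\vol(X_\varphi)$, and we claim that $c(X^B)\le c(X_\varphi)$. Thus~(\ref{eq:viterbo}) passes from $X_\varphi$ to $X^B$.

Indeed, take a closed curve $z=(U,G)$, oriented so that $\oint\langle\dot U,G\rangle\,dt>0$. Replacing it by $(-U(-t),G(-t))$ preserves this integral and $\ell_{X_\varphi}(z)$, and changes the sign of $\oint\langle\dot G,BG\rangle\,dt$. So we may assume that the last integral is non-positive. Since $h_{X^B}(u,v)=h_{X_\varphi}(u+B^{\mathsf T}v,v)$, the curve $z'=(U-B^{\mathsf T}G,G)$ satisfies $\ell_{X^B}(z')=\ell_{X_\varphi}(z)$ and $\mathcal A(z')\ge\mathcal A(z)$. The claim follows from Theorem~\ref{thm:clarke}.
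\end{remark}

\section{Profile properties}
\label{sec:profiles}

For a profile $f$, let
$$
J(f)=n\omega_n^2\int_0^\infty f(r)^nr^{n-1}\,dr.
$$
This is the volume of the body $\{|q|\le R,\ |p|\le f(|q|)\}\subset\mathbb R^{2n}$. Integration in polar coordinates gives
\begin{equation}
\label{eq:polar}
\vol(X_\varphi)=\int_{S^{n-1}}J(f_\theta)\,d\theta.
\end{equation}

We express $J(f)$ through two classical quantities of the central force problem (see~\cite{arnold}).

\begin{definition}
\label{def:action}
Let $f$ be a profile, and put $\psi(r)=rf(r)$. For $L\ge0$ define
$$
A_f(L)=2\int_{\{\psi>L\}}\sqrt{\psi^2-L^2}\,\frac{dr}r,\qquad
\Theta_f(L)=2\int_{\{\psi>L\}}\frac{L}{\sqrt{\psi^2-L^2}}\,\frac{dr}r.
$$
\end{definition}

For the motion with angular momentum $L$, the number $A_f(L)$ is the radial action, and $\Theta_f(L)$ is the angle between consecutive pericenters. Ramos~\cite{ramos} and Ostrover and Ramos~\cite{or} used such action variables to compute capacities of rotation invariant bodies in $\mathbb R^4$. Note that $\log\psi$ is concave, so $\{\psi>L\}$ is an interval.

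\begin{fact}
\label{fact:action}
For every profile $f$ the following hold.
\begin{enumerate}
\item $2A_f(0)=\area(\Omega_f)$.
\item $A_f(L)=A_f(0)-\int_0^L\Theta_f(\lambda)\,d\lambda$.
\item $J(f)=C_n\int_0^\infty L^{n-2}A_f(L)\,dL$, where $C_n>0$ depends only on $n$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (1) is the definition. For parts (2) and (3), integrate the identities
$$
\psi-\sqrt{(\psi^2-L^2)_+}=\int_0^{\min(L,\psi)}\frac{\lambda\,d\lambda}{\sqrt{\psi^2-\lambda^2}},
$$
$$
\int_0^\psi L^{n-2}\sqrt{\psi^2-L^2}\,dL=\psi^n\int_0^1\lambda^{n-2}\sqrt{1-\lambda^2}\,d\lambda
$$
against $dr/r$, and change the order of integration.
\end{proof}

We call a profile $f$ \emph{hardening} if $F(s)=f(\sqrt s)^2$ is concave on $[0,R^2]$. The next lemma is the familiar comparison of apsidal angles with those of the harmonic oscillator.

\begin{lemma}
\label{lem:apsidal}
Let $f$ be a hardening profile, and let $0<L<\max\psi$. Denote the endpoints of $\{\psi>L\}$ by $\sqrt{s_1}<\sqrt{s_2}$. Then $\Theta_f(L)\le\pi$. Equality holds if and only if $F$ is affine on $[s_1,s_2]$ and $F(s_i)=L^2/s_i$ for $i=1,2$.
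\end{lemma}

\begin{proof}
We have $s_1>0$ and $F(s_i)\ge L^2/s_i$. By concavity, for $s\in[s_1,s_2]$,
$$
F(s)\ge\frac{L^2(s_1+s_2-s)}{s_1s_2},\qquad\text{that is,}\qquad
sF(s)-L^2\ge\frac{L^2(s-s_1)(s_2-s)}{s_1s_2}.
$$
Substituting $s=r^2$, we obtain
$$
\Theta_f(L)=\int_{s_1}^{s_2}\frac{L\,ds}{s\sqrt{sF(s)-L^2}}\le
\int_{s_1}^{s_2}\frac{\sqrt{s_1s_2}\,ds}{s\sqrt{(s-s_1)(s_2-s)}}=\pi,
$$
where the last integral is computed by passing to the variable $1/s$. Equality means that the lower bound for $F$ is attained on the whole interval.
\end{proof}

\begin{lemma}
\label{lem:volume}
Let $f$ be a profile and $c>0$. Suppose that $2A_f(L)+2\pi L\ge c$ for all $L\ge0$. Then
$$
J(f)\ge\frac{c^n}{n!},
$$
and equality holds only if $A_f(L)=(c/2-\pi L)_+$ for all $L$.
\end{lemma}

\begin{proof}
Let $g(r)=\sqrt{c/\pi-r^2}$ be the profile of the round ball of capacity $c$, so that $J(g)=c^n/n!$. We have $A_g(0)=c/2$ and $\max rg(r)=c/(2\pi)$. By Lemma~\ref{lem:apsidal}, $\Theta_g=\pi$ on $(0,c/(2\pi))$. Hence $A_g(L)=(c/2-\pi L)_+$ by Fact~\ref{fact:action}, part (2). The assumption says that $A_f\ge A_g$. Both functions are continuous, and the result follows from Fact~\ref{fact:action}, part (3).
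\end{proof}

\section{Hardening and softening potentials}
\label{sec:hardsoft}

For $a,b>0$, consider the ellipsoid
$$
\mathcal E(a,b)=\left\{(q,p):\ \frac{|q|^2}{a^2}+\frac{|p|^2}{b^2}\le1\right\}.
$$
It is a sublevel set of an isotropic harmonic oscillator, and a linear symplectic image of the ball of capacity $\pi ab$. In particular, it gives equality in~(\ref{eq:viterbo}). In this section we prove the following two theorems.

\begin{theorem}
\label{thm:hard}
Suppose that all the profiles of $X=X_\varphi$ are hardening. This is the case if $X$ is given by~\textup{(\ref{eq:classical})} with a hardening potential. Then
$$
\vol(X)\ge\frac{c(X)^n}{n!},
$$
and equality holds if and only if $X=\mathcal E(a,b)$ for some $a,b>0$.
\end{theorem}

\begin{theorem}
\label{thm:soft}
Suppose that $X$ is given by~\textup{(\ref{eq:classical})} with a softening potential. Then
$$
\vol(X)\ge\frac{c(X)^n}{n!},
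$$
and equality holds if and only if $X=\mathcal E(a,b)$ for some $a,b>0$.
\end{theorem}

For the first theorem we apply Lemma~\ref{lem:test} to a segment traversed back and forth.

\begin{lemma}
\label{lem:segment}
For every $\theta\in S^{n-1}$ we have $c(X_\varphi)\le\area(\Omega_{f_\theta})$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_{f_\theta}$. Let $(r(t),y(t))$ run along $\partial\Omega$ counterclockwise with unit speed. Take $G(t)=r(t)\theta$ and $k(t)=|\dot y(t)|$. The outer normal of $\Omega$ is $(\dot y,-\dot r)$. Since $\Omega$ is symmetric in both axes, we have $r\dot y\ge0$ and $h_{f_\theta}(|\dot y|,|\dot r|)=r\dot y-y\dot r$ almost everywhere. Therefore
$$
\oint k\,|G|\,dt=\oint r\,dy=\area(\Omega),\qquad
\oint h_{f_\theta}(k,|\dot G|)\,dt=2\area(\Omega).
$$
As $f_{-\theta}=f_\theta$, Lemma~\ref{lem:test} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
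Put $c=c(X)$ and fix $\theta$. By Lemma~\ref{lem:apsidal}, $\Theta_{f_\theta}\le\pi$. Together with Fact~\ref{fact:action} and Lemma~\ref{lem:segment}, this gives
$$
2A_{f_\theta}(L)+2\pi L\ge2A_{f_\theta}(0)=\area(\Omega_{f_\theta})\ge c
$$
for all $L\ge0$. So $J(f_\theta)\ge c^n/n!$ by Lemma~\ref{lem:volume}. Integrating over $\theta$ and using~(\ref{eq:polar}), we get the inequality.

Suppose that equality holds. Then for almost every $\theta$ the profile $f=f_\theta$ satisfies $A_f(L)=(c/2-\pi L)_+$. Hence $\Theta_f(L)=\pi$ for almost all $L\in(0,c/(2\pi))$. For these $L$, Lemma~\ref{lem:apsidal} says that $F$ is affine on $[s_1,s_2]$ and $F(s_2)=L^2/s_2$. As $L\to0$, we have $s_1\to0$ and $s_2\to R^2$. So $F$ is affine on $[0,R^2]$ and vanishes at $R^2$, that is,
$$
f(r)=\varphi(0)\sqrt{1-r^2/R^2}.
$$
Finally, $\pi R\varphi(0)=2A_f(0)=c$, so $R$ does not depend on $\theta$. The convex bodies $X$ and $\mathcal E(R,\varphi(0))$ thus differ by a null set, and therefore coincide.
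\end{proof}

For softening potentials the inequality of Lemma~\ref{lem:apsidal} is reversed, and we use circles in place of segments. For a two-dimensional subspace $\Pi\subset\mathbb R^n$, let $\overline V(r)$ denote the mean value of $V$ over the circle of radius $r$ in $\Pi$ centered at the origin.

\begin{lemma}
\label{lem:circle}
Let $X$ be given by~\textup{(\ref{eq:classical})}, and suppose that $r\mapsto V(r\theta)$ is differentiable on $(0,\infty)$ for every $\theta$. Then for every $\Pi$ there are $\rho,b>0$ such that
\begin{equation}
\label{eq:circular}
b^2=\rho\,\overline V{}'(\rho)=2\big(E-\overline V(\rho)\big)\qquad\text{and}\qquad c(X)\le2\pi\rho b.
\end{equation}
\end{lemma}

\begin{proof}
Write $v_\theta(r)=V(r\theta)$. These functions are convex, non-decreasing and differentiable, and their derivatives are bounded uniformly on bounded intervals. So $\overline V$ is convex and continuously differentiable on $(0,\infty)$, and $\overline V{}'$ is the mean of $v_\theta'$ over the unit circle of $\Pi$.

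The function $2(E-\overline V(r))-r\overline V{}'(r)$ tends to $2E$ as $r\to0$ and is negative for large $r$. Let $\rho>0$ be one of its zeros, and define $b\ge0$ by~(\ref{eq:circular}). If $b$ were zero, then $\overline V{}'(\rho)=0$ would give $\overline V(\rho)=0$ and hence $E=0$. So $b>0$.

Let $G(t)=\theta(t)$ run along the unit circle of $\Pi$ with unit speed, and take $k=v_\theta'(\rho)/b$. For $r$ in the domain of $f_\theta$, the inequality $f\le f^2/(2b)+b/2$ and the convexity of $v_\theta$ yield
$$
kr+f_\theta(r)\le\frac{rv_\theta'(\rho)+E-v_\theta(r)}b+\frac b2
\le\frac{\rho v_\theta'(\rho)+E-v_\theta(\rho)}b+\frac b2.
$$
The right-hand side therefore bounds $h_{f_\theta}(k,1)$. Its mean over the circle is $2b$, and the mean of $k$ is $b/\rho$. Now Lemma~\ref{lem:test} gives
$$
4c(X)\cdot\frac{2\pi b}\rho\le(4\pi b)^2,
$$
which is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
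The function $v_\theta(r)=V(r\theta)$ is convex in $r$ and concave in $r^2$. These two properties order its one-sided derivatives in opposite ways, so it is differentiable on $(0,\infty)$. Fix $\Pi$, and take $\rho$ and $b$ from Lemma~\ref{lem:circle}.

As a function of $r^2$, the mean $\overline V$ is concave and lies below its tangent at $\rho^2$:
$$
\overline V(r)\le\overline V(\rho)+\overline V{}'(\rho)\,\frac{r^2-\rho^2}{2\rho}.
$$
By~(\ref{eq:circular}), this means that $2(E-\overline V(r))\ge b^2(2-r^2/\rho^2)$. The function $x\mapsto x_+^{n/2}$ is convex for $n\ge2$. So Jensen's inequality on the unit circle of $\Pi$ gives, for every $r\ge0$,
\begin{equation}
\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}f_{\theta(t)}(r)^n\,dt\ge\big(2E-2\overline V(r)\big)_+^{n/2}\ge b^n\left(2-\frac{r^2}{\rho^2}\right)_+^{n/2}.
\end{equation}
On the right is the $n$-th power of the profile of $\mathcal E(\sqrt2\rho,\sqrt2b)$. Multiplying by $n\omega_n^2r^{n-1}$ and integrating over $r$, we obtain
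\begin{equation}
\label{eq:plane}
\frac1{2\pi}\int_0^{2\pi}J(f_{\theta(t)})\,dt\ge\frac{(2\pi\rho b)^n}{n!}\ge\frac{c(X)^n}{n!}.
\end{equation}
The average of the left-hand side over all $\Pi$ is $\vol(X)$ by~(\ref{eq:polar}). This proves the inequality.

Suppose that equality holds. Then for almost every $\Pi$ there is equality throughout~(\ref{eq:plane}), and hence throughout~(\ref{eq:jensen}) for all $r$. Put $R=\sqrt2\rho$. The second equality in~(\ref{eq:jensen}) shows that $b^2=E$ and $\overline V(r)=Er^2/R^2$ for $r\le R$. A mean of concave functions is affine only if almost all of them are affine. By continuity, $v_\theta(r)=a_\theta r^2$ on $[0,R]$ for all unit vectors $\theta\in\Pi$.

Equality in~(\ref{eq:jensen}) at $r=R$ shows that $v_\theta(R)\ge E$ for all these $\theta$. The mean of $v_\theta(R)$ is $E$, so $a_\theta=E/R^2$. Moreover, $c(X)=2\pi\rho\sqrt E$, so $R$ does not depend on $\Pi$. Hence $X=\mathcal E(R,\sqrt{2E})$.
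\end{proof}

\begin{remark}
\label{rem:general}
For an arbitrary smooth even convex $V$, Lemma~\ref{lem:circle} and the first inequality in~(\ref{eq:jensen}) are still valid, and $2E-2\overline V(r)\ge b^2$ for $r\le\rho$. Integrating over $r\le\rho$ only, we get
$$
\vol(X)\ge\omega_n^2\left(\frac{c(X)}{2\pi}\right)^n=(1+o(1))\sqrt{\frac2{\pi n}}\cdot\frac{c(X)^n}{n!}.
$$
By approximation, this holds for every body of the form~(\ref{eq:classical}).
\end{remark}

\section{Potentials with homothetic level sets}
\label{sec:homothetic}

\begin{theorem}
\label{thm:homothetic}
Let $\|\cdot\|$ be a norm on $\mathbb R^n$, and let $\Omega\subset\mathbb R^2$ be a convex body symmetric in both coordinate axes. Then the body $X=\{(q,p):(\|q\|,|p|)\in\Omega\}$ satisfies
$$
\vol(X)\ge\frac{c(X)^n}{n!}.
$$
\end{theorem}

This applies to~(\ref{eq:classical}) whenever $V$ is a function of $\|q\|$, and the kinetic energy may be replaced by any increasing convex function of $|p|$, such as the relativistic one. It also applies to all the $\ell_r$-sums, $1\le r\le\infty$, of a symmetric convex body and a Euclidean ball lying in complementary Lagrangian subspaces.

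The profile is now arbitrary, so the test curve has to be adapted to it. We use a closed orbit of the corresponding planar central force problem.

\begin{lemma}
\label{lem:orbit}
Let $f$ be a profile such that $\Omega_f$ is smooth and strictly convex. Put
$$
w=\min_{L\ge0}\big(2A_f(L)+2\pi L\big),
$$
and suppose that $w<\area(\Omega_f)$. Then there is a symmetric curve $G$ in $\mathbb R^2$, parametrized by arc length, such that $0<|G|<R$ and
\begin{equation}
\label{eq:virial}
\oint f(|G|)\,dt=-\oint|G|f'(|G|)\,dt=w.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(r)=rf(r)$ vanishes at $0$ and $R$. It is smooth on $(0,R)$, and there $(\log\psi)''\le-1/r^2$. So it has a single critical point $\rho$, which is its maximum. Since $A_f(L)=0$ for $L\ge\psi(\rho)$, the minimum $w$ is attained at some $L\le\psi(\rho)$. By the assumption and Fact~\ref{fact:action}, part (1), we have $L>0$.

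If $L=\psi(\rho)$, take the circle of radius $\rho$. Then $w=2\pi\rho f(\rho)$, and~(\ref{eq:virial}) follows from $f(\rho)+\rho f'(\rho)=\psi'(\rho)=0$.

Now let $0<L<\psi(\rho)$. The roots $r_1<r_2$ of $\psi=L$ are simple, so $\Theta_f$ is finite and continuous near $L$. (To see this, substitute $r=r_1+(r_2-r_1)\sin^2\sigma$, which removes the singularities.) By Fact~\ref{fact:action}, part (2), minimality gives $\Theta_f(L)=\pi$. Consider the arc given in polar coordinates $(r,\alpha)$ by
$$
\alpha(r)=\int_{r_1}^r\frac{L\,dx}{x\sqrt{\psi(x)^2-L^2}},\qquad r_1\le r\le r_2.
$$
Its angle increases from $0$ to $\Theta_f(L)/2=\pi/2$. Its reflections in the coordinate axes therefore complete it to a symmetric curve $G$. The length element of the arc is $\psi\,dr/\sqrt{\psi^2-L^2}$. Hence
$$
\oint f(|G|)\,dt=4\int_{r_1}^{r_2}\frac{\psi^2}{\sqrt{\psi^2-L^2}}\,\frac{dr}r=2A_f(L)+2L\,\Theta_f(L)=w
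$$
and
$$
\oint\big(f(|G|)+|G|f'(|G|)\big)\,dt=4\int_{r_1}^{r_2}\frac{\psi\psi'\,dr}{\sqrt{\psi^2-L^2}}=4\sqrt{\psi^2-L^2}\,\Big|_{r_1}^{r_2}=0.
$$
These two identities give~(\ref{eq:virial}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homothetic}]
By continuity, we may assume that $\Omega=\Omega_f$ is smooth and strictly convex. We have $X=X_\varphi$ with $\varphi(q)=f(\|q\|)$, so $f_\theta(r)=f(r\|\theta\|)$. Consequently,
\begin{equation}
\label{eq:scaling}
h_{f_\theta}(k\|\theta\|,\beta)=h_f(k,\beta),\qquad
\area(\Omega_{f_\theta})=\frac{\area(\Omega)}{\|\theta\|},\qquad
J(f_\theta)=\frac{J(f)}{\|\theta\|^n}.
\end{equation}
Let $M=\int_{S^{n-1}}\|\theta\|\,d\theta$, and let $w\le\area(\Omega)$ be the minimum defined in Lemma~\ref{lem:orbit}. We will show that
\begin{equation}
\label{eq:mean}
c(X)\,M\le w.
\end{equation}
The theorem then follows from~(\ref{eq:polar}), Jensen's inequality and Lemma~\ref{lem:volume}:
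$$
\vol(X)=J(f)\int_{S^{n-1}}\|\theta\|^{-n}\,d\theta\ge\frac{J(f)}{M^n}\ge\frac{w^n}{n!\,M^n}\ge\frac{c(X)^n}{n!}.
$$

If $w=\area(\Omega)$, then Lemma~\ref{lem:segment} gives $c(X)\|\theta\|\le w$ for all $\theta$, and~(\ref{eq:mean}) follows by integration.

Otherwise, place the curve $G$ from Lemma~\ref{lem:orbit} in a two-dimensional subspace of $\mathbb R^n$. Put $\theta=G/|G|$ and $k=-f'(|G|)\ge0$. By concavity of $f$,
$$
h_f(k,1)=f(|G|)-|G|f'(|G|).
$$
So~(\ref{eq:virial}) gives $\oint k\,|G|\,dt=w$ and $\oint h_f(k,1)\,dt=2w$. For an orthogonal map $S\in O(n)$, apply Lemma~\ref{lem:test} to the curve $SG$ and the function $k(t)\|S\theta(t)\|$. By~(\ref{eq:scaling}), the right-hand side does not depend on $S$:
$$
4c(X)\oint k\,|G|\,\|S\theta\|\,dt\le(2w)^2.
$$
Averaging over the Haar measure of $O(n)$, we get $4c(X)Mw\le4w^2$, which is~(\ref{eq:mean}).
\end{proof}

The last proof uses one orbit for all directions, which is possible because all the profiles are rescalings of each other. We do not know how to choose the curves when the profiles are unrelated and are neither all hardening nor all softening.

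\begin{question}
Does~(\ref{eq:viterbo}) hold for the body~(\ref{eq:classical}) with an arbitrary even convex potential in every dimension?
\end{question}

\end{document}
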